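\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{|#1|_m}
\newcommand{\tn}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\dist}{\operatorname{dist}}

\title{The stencil size of the Faul--Powell iteration\\ for interpolation with surface splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Faul--Powell iteration computes a surface spline interpolant at $N$ scattered nodes in $\R^d$ from local Lagrange functions, each built on $q$ neighbours. We determine how large $q$ must be for quasi-uniform nodes in a Lipschitz domain, ordered from coarse to fine. A bounded condition number is guaranteed when $q$ is of order $(\log\log N)^d$, and this order is sharp. No fixed $q$ bounds the number of iterations. If the local problems reproduce polynomials of one degree higher, then a fixed $q$ gives a convergence rate independent of $N$.
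\end{abstract}

\section{Introduction}

Surface splines \cite{Duc77}, of which the thin plate spline is the best known, are a standard tool for fitting scattered data \cite{Wen05}. Their interpolation matrices are dense and ill-conditioned. Large problems are therefore solved iteratively, and the cost depends on the preconditioner.

Beatson, Goodsell and Powell \cite{BGP96} proposed an iteration based on local Lagrange functions, each determined by about $q$ neighbouring nodes. Faul and Powell proved the convergence of a variant \cite{FP99} and turned it into a Krylov subspace method \cite{FP00}; see also \cite{FGP05} and \cite[Chapter 15]{Wen05}. In experiments a few dozen neighbours give iteration counts which hardly change with the number $N$ of nodes. The convergence proofs, however, provide no rate which is uniform in $N$. They leave open whether a fixed $q$ really suffices and, if not, how $q$ has to grow.

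The closest quantitative results known to us require $q$ of order $(\log N)^d$. Local Lagrange bases of this size were analysed on the sphere in \cite{FHNWW13}, and on Lipschitz domains, with additional nodes outside the domain, in \cite{HNRW18}. The preconditioner is also a sparse inverse Cholesky factorisation of the kind introduced by Vecchia \cite{Vec88}. For Green's functions of elliptic Dirichlet problems, Sch\"afer, Katzfuss and Owhadi \cite{SKO21} proved that such factorisations are accurate with $O((\log N)^d)$ entries per column.

In this paper we answer the question for quasi-uniform nodes in a bounded Lipschitz domain, ordered from coarse to fine. The worst condition number $\kappa$ of the iteration over such nodes satisfies
\[
e^{-Cq^{1/d}}\log N\ \le\ \kappa\ \le\ 20\,N^{C\exp(-cq^{1/d})}.
\]
Hence the critical stencil size is $(\log\log N)^d$. For fixed $q$ the number of Krylov iterations is itself unbounded. The growth is caused only by the moments of degree $m$ of the local functionals, where $m$ is the order of the spline. When these moments are made to vanish, the condition number is $1+O(q^{-\gamma})$ for some $\gamma>0$, uniformly in $N$.

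In the interior of the domain we use Matveev's argument for the exponential decay of Lagrange functions \cite{Mat92}. That argument is not available near the boundary. There we estimate all Lagrange functions of one level together, by an argument with Hardy's inequality similar to those used for boundary decay in \cite{Dav00}. The use of vanishing moments to separate levels is familiar from wavelet theory, and additional moment conditions were used in preconditioners by Beatson, Cherrie and Mouat \cite{BCM99}.

The ordering which we assume can be found for every quasi-uniform set, but we do not claim that the ordering rules of \cite{FP00,FGP05} always produce it. The multiquadric version of the method \cite{FGP05} is not treated.

Section~\ref{sec:pre} fixes the notation and states the problem. Section~\ref{sec:spl} contains the estimates for splines, and Section~\ref{sec:it} describes the iteration. Upper and lower bounds are proved in Sections~\ref{sec:up} and~\ref{sec:low}.

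The positive constants $c$ and $C$ may change from line to line, but never depend on $N$ or $q$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$.

\section{Preliminaries}\label{sec:pre}

\subsection{Beppo Levi spaces}

Let $d\ge2$ and $m>d/2$ be integers. We write $\Pi_k$ for the polynomials of degree at most $k$, $D^ku$ for the tensor of derivatives of order $k$, and $\|\cdot\|_U$ for the norm of $L_2(U)$. The space $\BL$ consists of all $u\in H^m_{\rm loc}(\R^d)$ with $D^mu\in L_2(\R^d)$. We put
\[
\ip uv=\int_{\R^d}D^mu\cdot D^mv,\qquad \sn u=\ip uu^{1/2},\qquad
\tn u{t,U}^2=\sum_{k=0}^mt^{2(k-m)}\|D^ku\|_U^2 .
\]
The notation $\ip uv$ is also used when $u\in H^m_{\rm loc}$ and $v$ has compact support. In that case
\begin{equation}\label{eq:poly}
\ip pv=0\quad\text{for all }p\in\Pi_m,
\end{equation}
because $D^mp$ is constant.

A smooth function $\psi$ is called a \emph{cut-off of width $t$} if $|D^k\psi|\lesssim t^{-k}$ for $0\le k\le m$. If $\nabla\psi$ vanishes outside a bounded set $U$, then Leibniz's rule gives
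\begin{equation}\label{eq:comm}
|\ip{\psi u}v-\ip u{\psi v}|\lesssim\tn u{t,U}\,\tn v{t,U}.
\end{equation}
Taking $v=\psi u$ we obtain
\begin{equation}\label{eq:cacc}
\ip u{\psi^2u}=0\quad\Longrightarrow\quad\sn{\psi u}\lesssim\tn u{t,U}.
\end{equation}

\begin{lemma}\label{lem:zero}
For each $\vartheta\in(0,1)$ there is $A\ge1$ with the following property. Let a ball $B$ of radius $t$ contain a ball of radius $\vartheta t$, every point of which is within distance $t/A$ of a set $Y$. Then there is a projector $Q$ onto $\Pi_m$, defined by interpolation at points of $Y\cap B$, such that
\[
\tn{u-Qu}{t,B}+t^{d/2-m}\sup_B|u-Qu|\lesssim\|D^mu\|_B\quad\text{for all }u\in H^m(B).
\]
In particular $\|D^mQu\|_B\lesssim\|D^mu\|_B$, and $Qu=0$ if $u$ vanishes on $Y\cap B$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Fix a $\Pi_m$-unisolvent set in the interior of the smaller ball, and replace each of its points by a nearest point of $Y$. If $A$ is large, the new set is unisolvent with uniformly bounded Lagrange polynomials. The Sobolev embedding theorem and the Bramble--Hilbert lemma give the estimate.
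\end{proof}

\subsection{The interpolation problem}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, scaled to have diameter one. Let $x_1,\dots,x_N$ be distinct points of $\overline\Omega$, and put
\[
X_j=\{x_1,\dots,x_j\},\qquad h_j=\sup_{x\in\Omega}\dist(x,X_j),\qquad
\sigma_j=\min_{i<k\le j}|x_i-x_k|.
\]

\paragraph{Problem A:} \emph{Given $f_1,\dots,f_N\in\R$, find the function $s^*\in\BL$ of least seminorm which satisfies $s^*(x_j)=f_j$ for all $j$.}

\paragraph{Assumption B:} \emph{There is a constant $\rho$ such that $h_j\le\rho\,\sigma_j$ for $2\le j\le N$.}

\medskip
Every set with $h_N\le\rho_0\sigma_N$ can be ordered in this way. Indeed, if $x_{j+1}$ is always a node farthest from $X_j$, then $h_j\le\sigma_j+h_N\le(1+\rho_0)\sigma_j$.

From now on Assumption B is in force, and constants may depend on $\Omega$, $m$ and $\rho$. A comparison of volumes gives
\begin{equation}\label{eq:h}
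h_j\simeq\sigma_j\simeq j^{-1/d}.
\end{equation}
By the cone condition, Lemma~\ref{lem:zero} applies with $Y=X_j$ and a fixed $A$ to every ball centred in $\overline\Omega$ whose radius lies between $Ah_j$ and $6$. The stencil size $q$ will satisfy $q_0\le q<N$, where $q_0$ is a sufficiently large constant, and we write
\[
K=q^{1/d}.
\]

\section{Spline spaces}\label{sec:spl}

\subsection{Surface splines}

Let $\phi$ be the usual fundamental solution of $(-\Delta)^m$. It is a multiple of $|x|^{2m-d}$ for odd $d$, and of $|x|^{2m-d}\log|x|$ for even $d$. By a \emph{functional on} a finite set $Y$ we mean a sum $\nu=\sum_{y\in Y}c_y\delta_y$ which annihilates $\Pi_{m-1}$. Duchon \cite{Duc77} showed that $\phi*\nu\in\BL$ and
\begin{equation}\label{eq:rep}
\ip u{\phi*\nu}=\nu(u)\quad\text{for all }u\in\BL.
\end{equation}
Thus the dual norm of $\nu$ is $\|\nu\|=\sn{\phi*\nu}$.

Let $S(Y)$ be the space of all $\phi*\nu+p$, with $\nu$ a functional on $Y$ and $p\in\Pi_{m-1}$. Suppose that no nonzero element of $\Pi_{m-1}$ vanishes on $Y$. Then each continuous $u$ has a unique interpolant $I_Yu\in S(Y)$. By \eqref{eq:rep},
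\begin{equation}\label{eq:orth}
\ip sv=0\quad\text{if $s\in S(Y)$ and $v\in\BL$ vanishes on $Y$.}
\end{equation}
Hence $I_Y$ is an orthogonal projection in $\BL/\Pi_{m-1}$, and the solution of Problem~A lies in $S(X_N)$.

We call $Y$ \emph{$r$-separated} if its points are at least $r$ apart. We need the following inverse estimate.

\begin{lemma}\label{lem:inv}
If $Y$ is $r$-separated, $r\le1$ and $s\in S(Y)$, then
\[
\|D^ms\|_{H^{1/4}(\R^d)}\lesssim r^{-1/4}\sn s .
\]
\end{lemma}

\begin{proof}
Let $s=\phi*\nu$ with $\nu=\sum c_y\delta_y$. Testing \eqref{eq:rep} with a sum of disjoint bumps of width $r/2$ and heights $c_y$ gives $\sum c_y^2\lesssim r^{d-2m}\sn s^2$. By separation, $\int_{|\xi|\le T}|\widehat\nu|^2\lesssim T^d\sum c_y^2$ for $T\ge1/r$. Since $2m-d\ge1$, summation over dyadic shells yields
\[
\int_{|\xi|>1/r}|\xi|^{1/2-2m}|\widehat\nu|^2\,d\xi\lesssim r^{2m-d-1/2}\sum c_y^2\lesssim r^{-1/2}\sn s^2 .
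\]
The Fourier transform of $D^ms$ has modulus $|\xi|^{-m}|\widehat\nu|$, so the frequencies $|\xi|\le1/r$ satisfy the same bound by Plancherel's theorem.
\end{proof}

\subsection{The Newton basis}

For $j>q$ let $\ell_j\in S(X_j)$ be equal to one at $x_j$ and to zero on $X_{j-1}$, and put $e_j=\ell_j/\sn{\ell_j}$. By \eqref{eq:orth}, the $e_j$ are orthonormal and orthogonal to $S(X_q)$. Moreover,
\begin{equation}\label{eq:newton}
\ip v{e_j}=\sn{\ell_j}\,v(x_j)\quad\text{if $v\in\BL$ vanishes on $X_{j-1}$.}
\end{equation}

Let $\delta(x)=\dist(x,\Omega)$. Let $\psi_t$ be a cut-off of width $t$ which equals one where $\delta\le t$ and zero where $\delta\ge2t$.

\begin{lemma}\label{lem:hardy}
Let $n\ge q$ and $r=n^{-1/d}$. If $v\in\BL$ vanishes on $X_n$, then
\[
\sum_{k=0}^m\int_{\delta<2}(\delta+r)^{2(k-m)}|D^kv|^2\lesssim\sn v^2 .
\]
\end{lemma}

\begin{proof}
Cover $\{\delta<2r\}$, with bounded overlap, by balls of radius $Cr$ centred in $\overline\Omega$. Lemma~\ref{lem:zero} gives $\tn v{r,\{\delta<2r\}}\lesssim\sn v$. It also gives $\tn v{1,B}\lesssim\sn v$ for a ball $B$ of radius $6$ centred in $\Omega$. Therefore $v_1=(\psi_2-\psi_r)v$ belongs to $H^m_0(B\setminus\overline\Omega)$ and $\sn{v_1}\lesssim\sn v$. Hardy's inequality for Lipschitz sets \cite[Section 1.4.4]{Gri85} gives $\|\delta^{k-m}D^kv_1\|_{B\setminus\overline\Omega}\lesssim\sn{v_1}$. Since $v_1=v$ where $2r\le\delta\le2$, the result follows.
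\end{proof}

The next estimate replaces exponential decay near the boundary.

\begin{proposition}\label{pro:trace}
There is $\alpha\in(0,1]$ such that, for $n\ge q$, $r=n^{-1/d}$ and $\delta(y)\le2$,
\[
\sum_{j>n}e_j(y)^2\lesssim r^\alpha(\delta(y)+r)^{2m-d-\alpha}.
\]
\end{proposition}

\begin{proof}
The functions in $\BL$ which vanish on $X_n$ form a Hilbert space containing $e_j$ for $j>n$. Let $g$ represent evaluation at $y$ in this space. By Lemma~\ref{lem:zero},
\[
\sn g^2\lesssim(\delta(y)+r)^{2m-d}.
\]
If $\delta(y)\le4r$, the claim follows from Bessel's inequality. Otherwise put
\[
H(t)=\sum_{k=0}^m\int_{\delta<t}(\delta+r)^{2(k-m)}|D^kg|^2 .
\]
For $r\le t\le\delta(y)/2$ we have $\ip g{\psi_t^2g}=(\psi_t^2g)(y)=0$. Lemma~\ref{lem:hardy} and \eqref{eq:cacc} give
\[
H(t)\lesssim\sn{\psi_tg}^2\lesssim H(2t)-H(t).
\]
Thus $H(t)\le\theta H(2t)$ with a constant $\theta<1$. Since $H(2)\lesssim\sn g^2$, iteration gives, for some $\alpha\in(0,1]$,
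\[
\sn{\psi_rg}^2\lesssim H(2r)\lesssim(r/\delta(y))^\alpha\sn g^2 .
\]
Finally, $(1-\psi_r)g$ vanishes at all nodes, so $e_j(y)=\ip{e_j}g=\ip{e_j}{\psi_rg}$ by \eqref{eq:orth}. Bessel's inequality completes the proof.
\end{proof}

\section{The iteration}\label{sec:it}

\subsection{Description}

For $j>q$ let the \emph{stencil} $L_j$ consist of $q$ points of $X_{j-1}$ nearest to $x_j$, with ties broken arbitrarily. Define
\[
\lambda_j(u)=u(x_j)-(I_{L_j}u)(x_j).
\]
Up to a factor and a polynomial, $\phi*\lambda_j$ is the local Lagrange function which equals one at $x_j$ and zero on $L_j$. In particular, $\lambda_j$ is orthogonal to all functionals on $L_j$.

On the Hilbert space $S=S(X_N)/\Pi_{m-1}$ define the self-adjoint operator
\begin{equation}\label{eq:Xi}
\Xi s=I_{X_q}s+\sum_{j=q+1}^N\frac{\lambda_j(s)}{\|\lambda_j\|^2}\,\phi*\lambda_j .
\end{equation}
Once the local problems have been factorised, the coefficients of $\Xi s$ are obtained from the nodal values of $s$ in $O(qN)$ operations. The $k$th Faul--Powell iterate $s_k$ is the best approximation to $s^*$ from the span of $\Xi s^*,\dots,\Xi^ks^*$. Therefore
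\begin{equation}\label{eq:kry}
\sn{s^*-s_k}=\min_{\substack{\deg P\le k\\P(0)=1}}\sn{P(\Xi)s^*}
\le2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^k\sn{s^*},
\end{equation}
where $\kappa=\kappa(\Xi)$ is the spectral condition number.

We also consider a \emph{modified iteration}. Let $\widetilde\lambda_j$ have least norm among the functionals
\[
\delta_{x_j}-\sum_{y\in L_j}c_y\delta_y
\]
which annihilate $\Pi_m$. Its coefficients solve the usual local linear system, with $\Pi_m$ in place of $\Pi_{m-1}$. The operator $\widetilde\Xi$ is defined by \eqref{eq:Xi} with $\widetilde\lambda_j$ in place of $\lambda_j$. The interpolant $s^*$ is unchanged.

\subsection{Preliminary analysis}

We group the indices into levels
\[
J_l=\{j:\ q<j\le N,\ 2^{ld}\le j<2^{(l+1)d}\},
\]
and consider only the nonempty ones. Their number $\Lambda$ is $O(\log N)$. By \eqref{eq:h} and the cone condition, there are constants $c_1\le1/2$ and $b\ge4$ such that $R_l=c_1K2^{-l}$ satisfies $R_l\le1$ and
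\begin{equation}\label{eq:stencil}
X_{j-1}\cap B(x_j,2R_l)\subset L_j\subset B(x_j,bR_l/2),\qquad j\in J_l .
\end{equation}
For $q\ge q_0$, Lemma~\ref{lem:zero} applies to $L_j$ on $B(x_j,2R_l)$, so $\lambda_j$ and $\widetilde\lambda_j$ are well defined.

Put $B_j=B(x_j,bR_l)$. Every point lies in $O(K^d)$ of the balls $B_j$ with $j\in J_l$. By Poincar\'e's inequality and a cut-off, each $u\in H^m(B_j)$ agrees on $B(x_j,bR_l/2)$ with a function in $\BL$ of seminorm $O(\|D^mu\|_{B_j})$. Consequently, for every functional $\nu$ on $L_j\cup\{x_j\}$,
\begin{equation}\label{eq:local}
|\nu(u)|\lesssim\|\nu\|\,\|D^mu\|_{B_j},\qquad \sn{I_{L_j}u}\lesssim\|D^mu\|_{B_j}.
\end{equation}

We compare the local functionals with the Newton basis by setting
\[
E_j(u)=\sn{\ell_j}\,\lambda_j(u)-\ip u{e_j},\qquad Es=\sum_{j>q}E_j(s)\,e_j .
\]
By \eqref{eq:newton}, $E_j(e_i)=0$ for $i\ge j$. In particular $\sn{\ell_j}^2\|\lambda_j\|^2=1+\|E_j\|^2$, and hence
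\begin{equation}\label{eq:factor}
\ip{\Xi s}s=\sn{G(I+E)s}^2 .
\end{equation}
Here $G$ is the identity on $S(X_q)/\Pi_{m-1}$, and $Ge_j=(1+\|E_j\|^2)^{-1/2}e_j$.

Let $W_l$ be the span of the $e_j$ with $j\in J_l$, and add $S(X_q)/\Pi_{m-1}$ to the first of these spaces. Then $S$ is the orthogonal sum of the $W_l$, and the blocks $E_{lk}:W_k\to W_l$ of $E$ vanish for $k>l$. The same statements hold for the modified iteration, whose quantities carry a tilde.

\section{Upper bounds}\label{sec:up}

We measure the tail of $e_j$ by
\[
F_j(t)=\int_{|x-x_j|>t}|D^me_j|^2,\qquad
\tau_j(t)^2=F_j(t)+\tn{e_j}{t,\{t<|x-x_j|<2t\}}^2 .
\]

\begin{lemma}\label{lem:tail}
For $R_l\le t\le1$ and $y\in\R^d$,
\begin{equation}\label{eq:tail1}
\sum_{j\in J_l,\ |x_j-y|<bt}\tau_j(t)^2\lesssim(2^{-l}/t)^\alpha .
\end{equation}
If $j\in J_l$ and $B(x_j,4R_l)\subset\Omega$, then
\begin{equation}\label{eq:tail2}
\tau_j(R_l)\lesssim e^{-cK}.
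\end{equation}
\end{lemma}

\begin{proof}
Let $0<a<a'$. Let $\psi$ be a cut-off of width $a'-a$ which vanishes on $B(x_j,a)$ and equals one outside $B(x_j,a')$. Then $\psi^2e_j$ vanishes on $X_j$, so \eqref{eq:orth} and \eqref{eq:cacc} give
\begin{equation}\label{eq:ann}
F_j(a')\lesssim\tn{e_j}{a'-a,\{a<|x-x_j|<a'\}}^2 .
\end{equation}

For $t/2\le a<a'\le t$, the interpolation inequality for intermediate derivatives bounds the right-hand side by
\[
C\big(F_j(a)-F_j(a')\big)+C(a'-a)^{-2m}\|e_j\|_{B(x_j,t)}^2 .
\]
Thus $F_j(a')\le\theta F_j(a)+C(a'-a)^{-2m}\|e_j\|^2_{B(x_j,t)}$ with a constant $\theta<1$. Iterating over radii with geometrically decreasing gaps \cite[Chapter V, Lemma 3.1]{Gia83} removes the first term on the right. One more use of the interpolation inequality yields
\[
\tau_j(t)^2\lesssim t^{-2m}\|e_j\|^2_{B(x_j,2t)} .
\]
The balls occurring in \eqref{eq:tail1} lie in a set of measure $O(t^d)$ on which $\delta\le2t$. Proposition~\ref{pro:trace} with $n=\max\{q,2^{ld}-1\}$ now gives \eqref{eq:tail1}.

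Suppose next that $B(x_j,4R_l)\subset\Omega$, and put $h=Ah_{j-1}\simeq2^{-l}$. For $h\le a\le R_l$ take $a'=a+h$ in \eqref{eq:ann} and cover the annulus by balls of radius $h$. Since $e_j$ vanishes on $X_{j-1}$, Lemma~\ref{lem:zero} gives
\[
F_j(a+2h)\lesssim F_j(a-h)-F_j(a+2h).
\]
Hence $F_j$ decreases by a fixed factor over each such interval of length $3h$. As $F_j\le1$, we obtain $F_j(R_l/2)\lesssim e^{-cK}$. The same covering argument gives $\tau_j(R_l)^2\lesssim F_j(R_l/2)$, which proves \eqref{eq:tail2}.
\end{proof}

\begin{lemma}\label{lem:row}
For $j\in J_l$ and $p\in\Pi_m$,
\begin{equation}\label{eq:mom}
\sn{\ell_j}\,|\lambda_j(p)|\lesssim\tau_j(R_l)\|D^mp\|_{B_j}.
\end{equation}
Moreover, for all $u\in\BL$,
\begin{equation}\label{eq:row}
\sum_{j\in J_l}\big(E_j(u)^2+\widetilde E_j(u)^2\big)\lesssim K^{-\alpha}\sn u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_l$. Let $\chi$ be a cut-off of width $R$ which equals one on $B(x_j,R)$ and vanishes outside $B(x_j,2R)$. For $u\in H^m_{\rm loc}$ put $w=u-I_{L_j}u$. By \eqref{eq:stencil}, $\chi w$ vanishes on $X_{j-1}$. Also $\chi e_j$ vanishes on $L_j$. Hence \eqref{eq:newton} and \eqref{eq:orth} give
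\[
\sn{\ell_j}\,\lambda_j(u)=\ip{\chi w}{e_j},\qquad \ip w{\chi e_j}=\ip u{\chi e_j}.
\]
Lemma~\ref{lem:zero} and \eqref{eq:local} show that $\tn w{R,B(x_j,2R)}\lesssim\|D^mu\|_{B_j}$. By \eqref{eq:comm},
\begin{equation}\label{eq:key}
\big|\,\sn{\ell_j}\,\lambda_j(u)-\ip u{\chi e_j}\big|\lesssim\tau_j(R)\|D^mu\|_{B_j}.
\end{equation}
Together with \eqref{eq:poly}, this proves \eqref{eq:mom}.

Let $t_i=2^iR$ for $0\le i\le i_0$, where $1/2<t_{i_0}\le1$. Splitting $\ip u{(1-\chi)e_j}$ over dyadic annuli, we deduce from \eqref{eq:key} that
\begin{equation}\label{eq:Ej}
|E_j(u)|\lesssim\sum_{i=0}^{i_0}\tau_j(t_i)\|D^mu\|_{B(x_j,bt_i)}+\tau_j(t_{i_0})\sn u .
\end{equation}
Fubini's theorem and \eqref{eq:tail1} give
\[
\sum_{j\in J_l}\tau_j(t_i)^2\|D^mu\|^2_{B(x_j,bt_i)}\lesssim(2^iK)^{-\alpha}\sn u^2 .
\]
The last term of \eqref{eq:Ej} satisfies the same bound with $i=i_0$, since one ball of radius $bt_{i_0}$ contains all nodes. Minkowski's inequality proves \eqref{eq:row} for $E_j$.

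For the modified functional, let $Q$ be the projector of Lemma~\ref{lem:zero} for $L_j$ on $B(x_j,2R)$. The functional $\lambda_j-\lambda_j\circ Q$ is a competitor in the definition of $\widetilde\lambda_j$. Since $\lambda_j$ is orthogonal to the functionals on $L_j$, \eqref{eq:mom} gives
\[
\sn{\ell_j}\,\|\widetilde\lambda_j-\lambda_j\|\le\sn{\ell_j}\,\|\lambda_j\circ Q\|\lesssim\tau_j(R).
\]
By \eqref{eq:local}, $\widetilde E_j$ therefore also satisfies \eqref{eq:Ej}.
\end{proof}

Thus each level is well approximated. It remains to estimate the interaction of distant levels.

\begin{lemma}\label{lem:block}
There is $c>0$ such that, with $\varepsilon=e^{-cK}$, we have for $k\le l$
\[
\|E_{lk}\|\le a_{l-k}+\varepsilon,\qquad \|\widetilde E_{lk}\|\le a_{l-k},
\qquad\text{where}\quad\eta:=\sum_{i\ge0}a_i\lesssim K^{-\alpha/4}.
\]
\end{lemma}

\begin{proof}
Let $k<l$, $u\in W_k$ and $j\in J_l$. Then $E_j(u)=\sn{\ell_j}\,\lambda_j(u)$, and $\sn{\ell_j}\,\|\lambda_j\|\lesssim1$ by \eqref{eq:row}. Put $f=D^mu$, and choose $p_j\in\Pi_m$ such that $D^mp_j$ is the mean of $f$ over $B_j$. By \eqref{eq:local},
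\[
\sn{\ell_j}^2\lambda_j(u-p_j)^2\lesssim\|f-D^mp_j\|_{B_j}^2
\lesssim R_l^{1/2}\int_{B_j}\int_{B_j}\frac{|f(x)-f(y)|^2}{|x-y|^{d+1/2}}\,dx\,dy .
\]
Summing and using Lemma~\ref{lem:inv}, we obtain
\begin{equation}\label{eq:osc}
\sum_{j\in J_l}\sn{\ell_j}^2\lambda_j(u-p_j)^2\lesssim K^d(2^kR_l)^{1/2}\sn u^2 .
\end{equation}
The same holds for $\widetilde\lambda_j$, and $\widetilde\lambda_j(p_j)=0$.

For $\lambda_j(p_j)$ we use \eqref{eq:mom} and $\|D^mp_j\|_{B_j}\le\|f\|_{B_j}$. By \eqref{eq:tail2}, the indices with $B(x_j,4R_l)\subset\Omega$ contribute at most $CK^de^{-cK}\sn u^2$ to $\sum_j\sn{\ell_j}^2\lambda_j(p_j)^2$. For the other indices, $\tau_j(R_l)\lesssim1$ and $B_j$ lies within distance $CR_l$ of $\partial\Omega$. The fractional Hardy inequality \cite[Section 1.4.4]{Gri85}, used on both sides of $\partial\Omega$, gives
\[
\|f\|_{\{\dist(x,\partial\Omega)<t\}}\lesssim t^{1/4}\|f\|_{H^{1/4}(\R^d)} .
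\]
Their contribution is therefore bounded by the right-hand side of \eqref{eq:osc}.

By \eqref{eq:row}, all blocks, including those with $k=l$, also have norm $O(K^{-\alpha/2})$. After decreasing $c$ we may thus take
\[
a_i=C\min\{K^{-\alpha/2},\,K^{d/2+1/4}2^{-i/4}\}.
\]
The sum of these numbers is $O(K^{-\alpha/2}\log K)$.
\end{proof}

\begin{theorem}\label{the:up}
Under Assumption B there are positive constants $q_0,c,C,\gamma$, depending only on $\Omega$, $m$ and $\rho$, such that the following holds for $q_0\le q<N$ and $\varepsilon=\exp(-cq^{1/d})$.
\begin{enumerate}
\item The Faul--Powell operator satisfies $\kappa(\Xi)\le20N^{C\varepsilon}$. If $\varepsilon\log N\le1$, then
\[
\|\Xi-I\|\le C(q^{-\gamma}+\varepsilon\log N).
\]
In particular, the rate in \eqref{eq:kry} is uniform in $N$ when $q\ge C(\log\log N)^d$.
\item The modified operator satisfies $\|\widetilde\Xi-I\|\le Cq^{-\gamma}$ for every $N$.
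\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:block} and Schur's test give $\|E\|\le\eta+\varepsilon\Lambda$ and $\|\widetilde E\|\le\eta$. Both norm estimates follow from \eqref{eq:factor} and \eqref{eq:row}, with $\gamma=\alpha/(4d)$.

Let $M$ act on $W_l$ as multiplication by $e^{-8\varepsilon l}$. Since $E$ is block lower triangular, we have for $q\ge q_0$
\[
\|MEM^{-1}\|\le\eta+\frac{\varepsilon}{1-e^{-8\varepsilon}}\le\eta+\varepsilon+\frac18\le\frac12 .
\]
Hence $\|(I+E)^{\pm1}\|\le2e^{8\varepsilon\Lambda}$. Also $\|E_j\|\le1/2$ for all $j$. Thus \eqref{eq:factor} yields $\kappa(\Xi)\le20e^{32\varepsilon\Lambda}$.
\end{proof}

\begin{remark}
The form $\ip{\widetilde\Xi s}s$ is a sum of at most $N$ squares, each involving at most $q+1$ nodal values. For any fixed relative accuracy, the second statement therefore gives a triangular factorisation of the spline energy with $O(N)$ nonzero entries. The stencils of \cite{FHNWW13,HNRW18,SKO21} lead to $O(N(\log N)^d)$ entries. Those works aim at stronger notions of accuracy, which preconditioning does not require.
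\end{remark}

\section{Lower bounds}\label{sec:low}

We now construct nodes for which the moments in \eqref{eq:mom} are at least exponentially small in $K$ on every fine level. We use the following form of propagation of smallness.

\begin{lemma}\label{lem:prop}
Let $T\ge1$ and $0<\sigma\le1/32$, and let $Z$ be $\frac18$-separated. Suppose that $|v|\le M$ on $B(y,2T)$ and $\Delta^mv=0$ on $B(y,2T)\setminus Z$. Let $y',y''\in B(y,T)$ have distance at least $\sigma$ from $Z$. If $\theta,\beta\in(0,1/2]$ and $|v(y')|\ge\theta M$, then
\[
\sup_{B(y'',\beta)}|v|\ge\theta^{C\log(1/\beta)}M,\qquad C=C(d,m,T,\sigma).
\]
\end{lemma}

\begin{proof}
Since $d\ge2$, we can join $y''$ to $y'$ by a path of bounded length in $B(y,T+1/8)$ which stays at distance at least $\sigma$ from $Z$. By analytic interior regularity, $v$ extends holomorphically to complex balls of a fixed radius $r_0$ about the points of the path, with a bound $C_0M$. We may assume $\beta\le r_0/4$.

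Let $\omega=\sup_{B(y'',\beta)}|v|/(C_0M)$. The two-constants theorem, applied in each variable, bounds $|v|/(C_0M)$ by $\omega^c$ on the complex ball of radius $c\beta$ about $y''$. Hadamard's three-circles theorem gives the bound $\omega^{c/\log(1/\beta)}$ on the ball of radius $r_0/2$. A bounded number of further applications along the path yields $\theta/C_0\le\omega^{c/\log(1/\beta)}$, which implies the claim.
\end{proof}

In the rest of this section, $p$ is the $m$th power of the first coordinate.

\begin{lemma}\label{lem:gadget}
There is a constant $C_2$ with the following property for $q\ge q_0$. Let $Y$ be finite and $1$-separated, and let every point of $B(a,C_2K)$ be within distance one of $Y$. Then there are points $y_1,\dots,y_k\in B(a,C_2K/2)$ and $x\in B(a,1)$ such that
\begin{enumerate}
\item $Y\cup\{y_1,\dots,y_k,x\}$ is $\frac18$-separated;
\item the set $L$ of the $q$ points of $Y\cup\{y_1,\dots,y_k\}$ nearest to $x$ is unique and lies in $B(a,C_2K/2)$;
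\item the functional $\lambda(u)=u(x)-(I_Lu)(x)$ satisfies $\|\lambda\|\lesssim1$ and $|\lambda(p)|\ge e^{-CK}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the initial stencil.} Every point of $\R^d$ is within distance $1/2$ of a point whose distance from $Y$ is at least $1/2$. Choose $C_2$ so that $B(a,C_2K/4)$ contains at least $q$ points of $Y$. The pairs of points of $Y\cap B(a,C_2K)$ have $O(q^2)$ bisecting hyperplanes. Hence there is a point $o$ with $|o-a|\le3/4$ and $\dist(o,Y)\ge1/4$ such that the closed ball about $o$ of radius $\beta=cq^{-2}$ meets none of them.

Put $k=\lfloor c_2K\rfloor$. Let $L^0$ consist of the $q-k$ points of $Y$ nearest to $o$, and let $R$ be their largest distance from $o$. Then $R\simeq K$. For a small fixed $c_2$ we have $10\le R/(k+1)\le C$. Every point of $B(o,R-1)$ is within distance one of $L^0$.

\emph{Step 2: the error at the edge of the stencil.} Put $s=I_{L^0}p$ and $w_0=p-s$. Comparison of $s$ with a cut-off of $p$ gives $\sn s\lesssim K^{d/2}$. By Lemma~\ref{lem:zero}, $|w_0|\le K^C$ on $B(o,2R)$.

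Let $\chi$ be a cut-off of width one which equals one on $B(o,R+2)$ and vanishes outside $B(o,R+3)$. Let $U$ be the shell between these balls. The function $g=s+\chi w_0$ lies in $\BL$ and equals $p$ on $B(o,R)$, so $\sn g\ge1$. For $v\in\BL$, \eqref{eq:poly} and \eqref{eq:orth} give $\ip{w_0}{\chi v}=-\ip sv$, and hence
\[
\ip gv=\ip{\chi w_0}v-\ip{w_0}{\chi v}.
\]
Take $v=g-\pi$, where $\pi\in\Pi_{m-1}$ is given by Poincar\'e's inequality on $B(o,R+3)$. Then \eqref{eq:comm} yields $\sn g^2\lesssim K^m\tn{w_0}{1,U}\sn g$, so that $\tn{w_0}{1,U}\gtrsim K^{-m}$. Since $\Delta^mw_0=0$ off $L^0$, interior estimates provide a point $x^*$ with
\[
R+1\le|x^*-o|\le R+4,\qquad|w_0(x^*)|\ge K^{-C}.
\]

\emph{Step 3: transport to the centre.} Divide the segment from $x^*$ to $o$ into $k+1$ equal parts. Within distance $1/2$ of the $i$th interior division point choose a point at distance at least $1/2$ from $Y$, and let $U_i$ be the closed ball of radius $1/8$ about it. Let $U_{k+1}$ be the closed ball of radius $\beta$ about $o$. All these balls lie in $B(o,R-5)$.

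We choose $y_i\in U_i$ successively, and put
\[
L^i=L^0\cup\{y_1,\dots,y_i\},\qquad w_i=p-I_{L^i}p,\qquad M_i=\max_{U_i}|w_{i-1}|.
\]
Step 2 and Lemma~\ref{lem:prop} give $M_1\ge K^{-C}$.

Suppose that $L^{i-1}$ has been chosen. Let $y\in U_i$ satisfy $|w_{i-1}(y)|=M_i$, and take $y'\in U_i$ with $|y-y'|\ge1/8$. Let $z\in S(L^{i-1}\cup\{y\})$ and $z'\in S(L^{i-1}\cup\{y'\})$ be the Lagrange functions of $y$ and $y'$. The two functions $w_i$ which result from $y_i=y$ and $y_i=y'$ differ by
\[
v=w_{i-1}(y)\,z-w_{i-1}(y')\,z' .
\]
Let $\psi$ be a translate of a fixed bump, supported in $B(y,1/8)$, with $\psi(y)=1$. By \eqref{eq:orth}, $\ip{z'}\psi=0$ and $\ip z\psi=\sn z^2$. Lemma~\ref{lem:zero}, on a ball of fixed large radius about $y$, gives $\sn z\gtrsim1$. Therefore
\[
M_i\lesssim|\ip v\psi|\lesssim\sn v .
\]

The spline $v$ has its nodes in $Z=L^{i-1}\cup\{y,y'\}$ and vanishes on $L^{i-1}$. Comparing it with a sum of two bumps gives $\sn v\lesssim|v(y)|+|v(y')|$. By Lemma~\ref{lem:zero} and the Sobolev embedding theorem, the $C^{0,1/4}$-norm of $v$ on any ball of fixed radius about $y$ is $O(\sn v)$. Consequently $|v|\ge c\sn v$ at a point lying at a small fixed distance $\sigma$ from $y$ or $y'$.

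Lemma~\ref{lem:prop} now bounds $\max_{U_{i+1}}|v|$ from below by $cM_i$ if $i<k$, and by $\beta^CM_i$ if $i=k$. For one of the two choices of $y_i$, the number $M_{i+1}$ is at least half of this maximum. Making that choice at every step, we obtain
\[
M_{k+1}\ge c^k\beta^CK^{-C}\ge e^{-CK}.
\]

Let $x\in U_{k+1}$ attain $M_{k+1}$. By the choice of $o$ and of the balls $U_i$, the first two assertions hold with $L=L^k$, and $\lambda(p)=w_k(x)$. The bound $\|\lambda\|\lesssim1$ follows from Lemma~\ref{lem:zero}, applied to $u-I_Lu$ on a ball of fixed radius about $x$.
\end{proof}

\begin{proposition}\label{pro:eig}
For every $q\ge q_0$ there is an infinite sequence in $\overline\Omega$ which satisfies Assumption B with $\rho=8$ and has the following property. If $\mu_1\ge\mu_2\ge\cdots$ are the eigenvalues of $\Xi$ for its first $N$ points, then
\[
e^{-CK}\log(N/n)\le\mu_n\le C\log^2(N/n)\quad\text{whenever }N/n\ge q^{C}.
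\]
\end{proposition}

\begin{proof}
Put $r_l=8^{-l}$ and let $Y_0$ be a single point. Suppose that $Y_l$ is $r_l$-separated and that every point of $\Omega$ is within distance $r_l$ of it. Consider the disjoint balls $B(a,C_2Kr_l)$ with $a\in2C_2Kr_l\mathbb Z^d$ which are contained in $\Omega$. In each of them append the points $y_1,\dots,y_k,x$ of Lemma~\ref{lem:gadget}, scaled by $r_l$, in this order. Then append points of $\Omega$ at distance more than $r_{l+1}$ from all previous ones for as long as possible. This defines $Y_{l+1}$.

All intermediate sets have fill distance at most $r_l$ and are $r_{l+1}$-separated, so Assumption B holds with $\rho=8$. If $x_j$ is one of the points $x$ of stage $l$, then its stencil is the set $L$ of the lemma. By scaling,
\begin{equation}\label{eq:one}
\lambda_j(p)^2/\|\lambda_j\|^2\ge e^{-CK}r_l^d .
\end{equation}

Choose $n$ disjoint balls $B(a_i,2t)\subset\Omega$ with $t\simeq n^{-1/d}$. Let $u_i$ be supported in the $i$th ball, equal to $p(\cdot-a_i)$ on $B(a_i,t)$, and such that $\sn{u_i}^2\simeq t^d$. If $N/n\ge q^C$, there are at least $c\log(N/n)$ stages $l$ with $Y_{l+1}\subset X_N$ and $Kr_l\le ct$. For each of them, $B(a_i,t)$ contains at least $c\,(t/(Kr_l))^d$ of the balls of that stage. Since $p(\cdot-a_i)-p\in\Pi_{m-1}$, \eqref{eq:one} shows that every $u$ in the span of the $u_i$ and its interpolant $s=I_{X_N}u$ satisfy
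\[
\ip{\Xi s}s\ge e^{-CK}\log(N/n)\sn u^2\ge e^{-CK}\log(N/n)\sn s^2 .
\]
In particular, $u\mapsto s$ is injective on this span. The min-max principle gives the lower bound.

For the upper bound, let $k_0$ be the largest integer with $2^{k_0d}\le n$. The sum of the spaces $W_k$ with $k\ge k_0$ has codimension less than $n$ and involves $O(\log(N/n))$ levels. By Lemma~\ref{lem:block}, the restriction of $E$ to it has norm $O(\log(N/n))$. Now use \eqref{eq:factor} and the min-max principle.
\end{proof}

\begin{theorem}\label{the:low}
Let $q\ge q_0$, and take the first $N>q$ points of the sequence in Proposition~\ref{pro:eig}.
\begin{enumerate}
\item We have $\kappa(\Xi)\ge\exp(-Cq^{1/d})\log N$. Hence a condition number which is bounded for all nodes satisfying Assumption B with $\rho=8$ requires $q\ge c(\log\log N)^d$ as $N\to\infty$.
\item For every $k$ and all sufficiently large $N$, there are data for which
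\[
\sn{s^*-s_k}\ge\tfrac12\sn{s^*}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Xi}, the trace of $\Xi$ equals $\dim S$, so its least eigenvalue is at most one. If $N\ge q^C$, the first statement follows from Proposition~\ref{pro:eig} with $n=1$. For smaller $N$ it follows from $\kappa\ge1$, after enlarging $C$.

Fix $k$ and $M>1$. Choose $t_0<\dots<t_k$, independent of $N$, and let $\omega_i=\mu_{n_i}$ with $n_i=\lceil Ne^{-t_i}\rceil$. If $t_0$ is large and the $t_i$ increase fast enough, Proposition~\ref{pro:eig} gives $\omega_{i+1}\ge M\omega_i>0$ for all large $N$. Put
\[
b_i=\prod_{j\ne i}\frac{\omega_j}{\omega_j-\omega_i}.
\]
As $M\to\infty$ we have $b_0\to1$ and $b_i\to0$ for $i>0$, uniformly in $N$. Fix $M$ so that $\sum|b_i|\le2$.

Let $v_i$ be unit eigenvectors for $\omega_i$, and take $s^*=\sum|b_i|^{1/2}v_i$, so that $\sn{s^*}^2\le2$. If $\deg P\le k$ and $P(0)=1$, then Lagrange's formula and the Cauchy--Schwarz inequality give
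\[
1=\sum_{i=0}^kb_iP(\omega_i)\le\sn{s^*}\,\sn{P(\Xi)s^*}.
\]
Thus $\sn{P(\Xi)s^*}\ge\sn{s^*}/2$, and \eqref{eq:kry} proves the second statement.
\end{proof}

\begin{remark}
Theorem~\ref{the:low} concerns the worst case, and its nodes depend on $q$. By Theorem~\ref{the:up}, the deterioration cannot appear before $\log N$ is of order $\exp(cq^{1/d})$. This is consistent with the nearly constant iteration counts seen in practice. We have not computed $q_0$, so the results make no claim about a particular stencil size such as $q=30$.
\end{remark}

\end{document}
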